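# Stable Compressive Sensing of Images Needs More Than $s\log(n/s)$ Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Needell and Ward showed that an image with $n$ pixels can be recovered from $O(s\log(n/s))$ linear measurements, with an error governed by the best $s$-term approximation of its gradient. Their bound exceeds the usual compressive sensing bound by a logarithmic factor, which they conjectured to be an artifact of the proof. We disprove this conjecture for every choice of measurements and every decoder. When $s$ is a fixed power of $n$, the factor is at least $(\log n)^{1/14-o(1)}$, and removing it takes at least $s(\log n)^{8/7-o(1)}$ measurements. The proof shows that every null space contains an image whose gradient is effectively sparser than the theory of the $\ell_1$-ball predicts. We also construct measurements that remove the factor with $O(s^2\log^{4/3}n)$ rows.

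*Key words and phrases:* compressive sensing, total variation, effective analysis sparsity, Gelfand widths, log-concave measures.

## 1 Introduction

Compressive sensing of sparse vectors has a sharp theory. Write $\sigma_s(x)$ for the $\ell_1$-distance from $x$ to the $s$-sparse vectors. There are matrices $A\in\mathbb R^{m\times n}$ with $m\asymp s\ln(en/s)$ and decoders $\Delta$ such that
$$\|x-\Delta(Ax)\|_2\le C\,\sigma_s(x)/\sqrt s\qquad\text{for all }x\in\mathbb R^n,$$
and this order of $m$ is optimal [7, 11, 12].

For images, the standard model since [6] asks the gradient to be nearly sparse. We show that this model is strictly more expensive, however the measurements are designed. We first recall the problem and the notion of effective sparsity that we use.

### 1.1 Total variation

An image is a vector $f\in\mathbb R^n$ indexed by an $N\times N$ grid, where $n=N^2$ and $N\ge2$ is a power of two. Its gradient $\nabla f$ lists the differences across the edges of the grid, and $\|\nabla f\|_1$ is its total variation. The desired guarantee is
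$$\|f-\Delta(Af)\|_2\le \Lambda\,\sigma_s(\nabla f)/\sqrt s\qquad\text{for all }f\in\mathbb R^n.\tag{1}$$

Needell and Ward [18] proved (1) for total variation minimization with $m\asymp s\ln(n/s)$ and $\Lambda\asymp\ln(n/s)$. They obtained a constant $\Lambda$ under a restricted isometry property of order $s\ln^3N$. They conjectured that the logarithm in their first result is an artifact [18, Section 2, Remark 1].

Later work treats Gaussian measurements [5] and Fourier measurements [16, 21], again with additional logarithms; see the survey [15]. To our knowledge, the only lower bound for arbitrary matrices has been the one inherited from sparse vectors. It leaves room for $\Lambda=O(1)$ with $m\asymp s\ln(n/s)$.

### 1.2 Effective analysis sparsity

Baraniuk, Foucart, Needell, Plan, and Wootters [4] studied signals that become sparse under an analysis operator $D^*$. Their key idea is to work with the *effectively* analysis-sparse signals, defined by
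$$\|D^*f\|_1\le\sqrt s\,\|D^*f\|_2,$$
and to measure this class by a Gaussian process. For a tight frame, the class has squared Gaussian width $O(s\ln(eN'/s))$ on the unit sphere, where $N'$ is the number of frame vectors. That many measurements then suffice for constant accuracy, even after one-bit quantization.

Piecewise constant images are a motivating example in [4], but the gradient is not a tight frame. We consider the analogous class for the gradient, and we use Gaussian processes to force an effectively sparse signal into an arbitrary null space.

### 1.3 Arbitrary measurements of images: our setup

Call $h$ *effectively $s$-gradient-sparse* if $\|\nabla h\|_1\le\sqrt s\,\|h\|_2$. Define
$$r(A)=\sup\{\|h\|_2:\ Ah=0,\ \|\nabla h\|_1\le1\}.$$
Thus $\ker A$ contains a nonzero effectively $s$-gradient-sparse image exactly when $r(A)\ge1/\sqrt s$. The infimum of $r(A)$ over matrices with $m$ rows is the $m$th Gelfand width of the total variation ball. The polar of that ball is
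$$\mathcal G=\{\nabla^*u:\ \|u\|_\infty\le1\}.$$

Throughout, $\omega=\lceil\ln n\rceil$, and $C,c$ are positive absolute constants. The Frobenius, operator and nuclear norms are $\|\cdot\|_F$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$.

### 1.4 Contributions

**Arbitrary measurements.** Our main result places no restriction on the matrix or on the decoder.

**Theorem 1** (Informal statement of the lower bound). *Let $\delta>0$, let $n$ be large, and let $n^\delta\le s\le m\le n^{1-\delta}$. If (1) holds for some $A\in\mathbb R^{m\times n}$ and some map $\Delta$, then*
$$m\Lambda^2\ge c_\delta\,s\,\frac{(\ln n)^{8/7}}{(\ln\ln n)^2}.$$
*In particular, $m=O(s\ln(n/s))$ forces $\Lambda\gtrsim(\ln n)^{1/14}/\ln\ln n$.*

Theorem 7 covers a wider range of $m$. Corollary 8 adds that the one-bit guarantees of [4] cannot extend to the gradient with the same number of measurements.

**Designed measurements.** Gaussian width alone cannot give such a lower bound. By a theorem of Ding and Wirth [10], which is closely related to that of Leighton and Shor [17], the set $\{\|\nabla h\|_1\le1,\ \|h\|_2\le1\}$ has squared width at least $c(\ln n)^{3/2}$. For small $s$, far fewer measurements than this suffice.

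**Theorem 2** (Informal statement of the upper bound). *There is a matrix with $O(s^2(\ln n)^{4/3})$ rows for which total variation minimization satisfies (1) with $\Lambda=1$.*

### 1.5 Discussion and future directions

The lower bound is proved by duality. If $r(A)$ is small, every image has a certificate in a small multiple of $\mathcal G$. Because $A$ has rank at most $m$, the certificate of a random sparse image must leak onto the rest of the grid. We choose the sparsity of that image so that the leakage is spread over many local directions. We then linearize the certificate and show that a log-concave random element of $\mathcal G$ cannot fluctuate this much.

We do not determine the exact power of the logarithm, and we do not expect $8/7$ to be sharp. Our lower bound also gives nothing new when $m$ is polylogarithmic in $n$.

### 1.6 Organization

Section 2 states four technical results. Section 3 proves the lower bound and Section 4 the upper bound. Section 5 contains the proofs deferred from Section 2.

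## 2 Technical ingredients

Given $m<n$, set
$$L=\ln(n/m),\qquad \mu=\min\{\ln m,\ L^{1/7}\},$$
and assume that $\mu\ge C_0\ln\omega$ for a large absolute constant $C_0$. Define
$$T=\Big\lfloor\frac{\mu}{100\ln\omega}\Big\rfloor,\quad J=\Big\lfloor\frac{L}{10\ln\omega}\Big\rfloor,\quad \ell=\big\lfloor\sqrt{J/T}\big\rfloor,\quad p=\ell T,\quad d=p^3.$$
These integers are all large, and they satisfy
$$T\le p\le\omega,\quad J\le\omega,\quad \omega^{24T}\le m,\quad J/4\le\ell^2T\le J,\quad \ell\ge T^3(\ln\omega)^2.\tag{2}$$

For a random vector $X$, let $\operatorname{dist}_X$ denote distance in the norm $v\mapsto(\mathbb E\langle v,X\rangle^2)^{1/2}$.

The first result contains the planar geometry. Part (ii) is a square function estimate in the spirit of [1]. Part (iii) is an analogue, for dependent fields, of the gain from thin regions in [10, 17].

**Theorem 3** (Test blocks). *There is a family of matrices $\Psi_b\in\mathbb R^{n\times d}$, indexed by a random variable $b$, with the following properties.*

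*(i) For all $x\in\mathbb R^d$, we have $\frac12\|x\|_2\le\|\Psi_bx\|_2\le\|x\|_2$ and $\|\nabla\Psi_bx\|_1\le C\omega^2\|x\|_2$. Moreover, $\mathbb E_b\Psi_b\Psi_b^*\preceq I/m$.*

*(ii) Every $w\in\mathcal G$ satisfies $\mathbb E_b\|\Psi_b^*w\|_2^2\le Cd/J$.*

*(iii) Let $X$ have an even log-concave density on $\mathbb R^q$, and let $V\in\mathbb R^{n\times q}$ satisfy $VX\in\mathcal G$ almost surely. Then there are a set $\mathcal B$ with $\mathbb P(b\in\mathcal B)\le1/T$ and subspaces $W_b\subseteq\mathbb R^q$ of dimension at most $Cd/T$ such that the rows $v_{b,1},\dots,v_{b,d}$ of $\Psi_b^*V$ satisfy*
$$\mathbb E_b\Big[\mathbf 1_{b\notin\mathcal B}\sum_{\nu=1}^d\operatorname{dist}_X(v_{b,\nu},W_b)\Big]\le\frac{Cd}{\sqrt{\ell J}}.$$

The second says that a bounded change of measure can suppress only a few directions.

**Lemma 4** (Conditioning). *Let the law $\mathsf P$ of $X$ have an even log-concave density on $\mathbb R^q$, and let $\mathsf Q\le\theta\,\mathsf P$ be a probability measure. There is a subspace $W$ of dimension at most $\ln(2\theta)$ such that*
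$$\operatorname{dist}_X(v,W)\le C\,\mathbb E_{\mathsf Q}|\langle v,X\rangle-a|\qquad\text{for all }v\in\mathbb R^q,\ a\in\mathbb R.$$

The third is a small-ball variant of Pisier's $K$-convexity estimate [20, Chapter 2].

**Lemma 5** (Linearization). *Let $\gamma$ be a standard Gaussian vector. Let $w(\gamma)$ be a measurable function with values in $\mathcal G\cap F$, where $F$ is a subspace of dimension at most $2m$. Put $V=\mathbb E[w(\gamma)\gamma^*]$. For $1\le t\le m$ and $K=C\ln(m\omega/t)$,*
$$\mathbb P(V\gamma\in K\mathcal G)\ge e^{-t}/2.$$

The last is a block version of the leverage-reducing reweighting of [9].

**Lemma 6** (Reweighting). *Let $A_b$ be a bounded random $m\times d$ matrix and let $\tau=2m/d$. There are matrices $0\preceq P_b\preceq I$ with $\mathbb E_b\operatorname{tr}P_b^2\ge d/2$ such that, almost surely,*
$$A_bP_b^2A_b^*\preceq\tau\,\mathbb E_a[A_aP_a^2A_a^*].$$

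Here and below, $a$ is an independent copy of $b$.

## 3 Image recovery: arbitrary measurements

### 3.1 Effectively sparse images in the null space

**Theorem 7.** *If $\mu\ge C_0\ln\omega$, then every $A\in\mathbb R^{m\times n}$ satisfies*
$$r(A)^2\ \ge\ c\,\frac{\ln(n/m)}{m}\cdot\frac{\min\{\ln m,\ \ln^{1/7}(n/m)\}}{(\ln\omega)^2}.$$

*Proof.* Write $r=r(A)$. We must show that $r^2\ge cTJ/m$, so we may assume $r\le\omega/\sqrt m$.

**Step 1: a reproducing kernel.** Apply Lemma 6 to $A_b=A\Psi_b$. Set
$$\Phi_b=\Psi_bP_b,\qquad \Sigma=\mathbb E_b[A\Phi_b\Phi_b^*A^*],\qquad G(b,a)=\Phi_b^*A^*\Sigma^+A\Phi_a,$$
where $\Sigma^+$ is the pseudoinverse. By Lemma 6, the range of $A\Phi_a$ lies in that of $\Sigma$. Hence, almost surely,
$$\mathbb E_b[A\Phi_bG(b,a)]=A\Phi_a,\qquad \mathbb E_b[G(a,b)G(b,a')]=G(a,a'),\qquad G(a,a)\preceq\tau I.\tag{3}$$
We also have $\mathbb E\|G(b,a)\|_F^2=\operatorname{rank}\Sigma\le m$. Theorem 3(i) gives $\|\Phi_a\|_F^2\le d$ and $\mathbb E\|\Phi_a\|_F^2\ge d/8$.

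**Step 2: choosing the sparsity.** The $T$ integers $t=\lfloor m\omega^{-24j}\rfloor$, $1\le j\le T$, give disjoint intervals $(tm\omega^{-8},tm\omega^8]$. Fix one of them for which
$$\mathbb E\Big[\|G(b,a)\|_F^2\,\mathbf 1\{tm\omega^{-8}<\|G(b,a)\|_F^2\le tm\omega^8\}\Big]\le m/T.$$

Draw independent indices $a_1,\dots,a_t$ and form
$$\Phi=[\Phi_{a_1},\dots,\Phi_{a_t}],\qquad \kappa_b=[G(b,a_1),\dots,G(b,a_t)]\in\mathbb R^{d\times td}.$$
Split $\kappa_b=\kappa_b^{\rm lo}+\kappa_b^{\rm mid}+\kappa_b^{\rm hi}$ blockwise, according to whether $\|G(b,a_i)\|_F^2$ is below, inside or above the chosen interval.

For fixed $b$, the matrix $Z_b=\kappa_b^{\rm lo}(\kappa_b^{\rm lo})^*$ is a sum of $t$ independent terms. By (3), its mean $\bar Z_b$ satisfies $\bar Z_b\preceq t\tau I$. With $\beta_b=\|Z_b-\bar Z_b\|_F/(t\tau)$, we therefore have
$$\|\kappa_b^{\rm lo}\|_{\rm op}\le\sqrt{t\tau}\,(1+\beta_b).\tag{4}$$
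Adding variances and using $d^2T\le\omega^7$ gives
$$\mathbb E\beta_b^2\le\frac{t\cdot tm\omega^{-8}\cdot m}{(t\tau)^2}\le\frac1T.$$
The triangle inequality gives $\mathbb E\|\kappa_b^{\rm hi}\|_F\le tm/\sqrt{tm\omega^8}$.

The event $\|\Phi\|_F^2\ge td/16$ has probability at least $1/16$. By four applications of Markov's inequality, we can fix $a_1,\dots,a_t$ in this event so that
$$\mathbb E_b\|\kappa_b^{\rm mid}\|_F^2\le\frac{100\,tm}T,\qquad \mathbb E_b\|\kappa_b^{\rm hi}\|_F\le\frac{100\sqrt{tm}}{\omega^4},\qquad \mathbb E_b\beta_b^2\le\frac{100}T,\tag{5}$$
$$\sum_{i\ne j}\|G(a_i,a_j)\|_F^2\le100\,t^2m.\tag{6}$$

**Step 3: certificates.** For a standard Gaussian vector $\gamma\in\mathbb R^{td}$, define two images
$$g=\Phi\gamma,\qquad g'=\mathbb E_b[\Phi_b\kappa_b]\,\gamma.$$
By (3), $g-g'\in\ker A$ and $\mathbb E_b\|\kappa_b\|_F^2\le td\tau=2tm$. Since $\mathbb E_b\Phi_b\Phi_b^*\preceq I/m$, the Cauchy–Schwarz inequality gives
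$$\mathbb E\|g'\|_2^2\le m^{-1}\,\mathbb E_b\|\kappa_b\|_F^2\le2t.$$

On $\ker A$ we have $|\langle g,h\rangle|\le r\|g\|_2\|\nabla h\|_1$. By the Hahn–Banach theorem, there is $u$ with $\|u\|_\infty\le r\|g\|_2$ and $g-\nabla^*u\perp\ker A$.

Let $\rho=10r\sqrt{td}$ and $\mathcal E=\{\|g\|_2^2\le100\,td\}$. On $\mathcal E$, choose measurably $w(\gamma)\in\mathcal G$ with $g-\rho w\perp\ker A$. Off $\mathcal E$, put $w=0$. The values of $w$ lie in $(\ker A)^\perp+\operatorname{range}\Phi$, which has dimension at most $m+td\le2m$.

On $\mathcal E$, the relation $\langle g-\rho w,g-g'\rangle=0$ reads
$$\|g\|_2^2=\langle g,g'\rangle+\rho\langle w,g\rangle-\rho\langle w,g'\rangle.$$
We integrate this over $\mathcal E$, using three estimates.

- Since $\mathbb E\|g\|_2^4\le3(td)^2$, the left side contributes at least $td/16-3td/100\ge td/32$.
- We have $\mathbb E|\langle g,g'\rangle|\le t\sqrt{2d}\le td/128$.
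- We have $\rho\,\mathbb E|\langle w,g\rangle|\le\rho\,\mathbb E\|\nabla g\|_1\le C\rho\omega^2t\sqrt d\le td/128$. Indeed, $t\le m\omega^{-24}$ implies $\rho\le10\omega^{-9}$.

With $V=\mathbb E[w\gamma^*]$ and $V_b=\Psi_b^*V$, it follows that
$$\frac{td}{64}\le\rho\,|\mathbb E\langle w,g'\rangle|\le\rho\,\mathbb E_b|\langle\kappa_b,P_bV_b\rangle|.\tag{7}$$

**Step 4: the structure of $V$.** Bessel's inequality gives $\|V_b\|_F^2\le\mathbb E_\gamma\|\Psi_b^*w\|_2^2$. Parts (i) and (ii) of Theorem 3 then yield
$$\|V_b\|_F\le C\omega^2,\qquad \mathbb E_b\|V_b\|_F^2\le Cd/J.\tag{8}$$

Apply Lemma 5. By our choice of $t$ and by (2), its constant satisfies
$$K\le CT\ln\omega\le C\sqrt{\ell/T}.$$
Let $X$ be $\gamma$ conditioned on the symmetric convex set $\{x:Vx\in K\mathcal G\}$. Its density is even and log-concave, and is at most $2e^t$ times the Gaussian density.

Apply Lemma 4 with $\mathsf P$ the Gaussian law and $\mathsf Q$ the law of $X$. We obtain an orthogonal projection $\Pi$ of rank at most $3t$ such that
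$$\|(I-\Pi)v\|_2\le C(\mathbb E\langle v,X\rangle^2)^{1/2}\qquad\text{for all }v.\tag{9}$$

Now apply Theorem 3(iii) to $X$ and $V/K$, obtaining $\mathcal B$ and $W_b$. Let $v_{b,\nu}$ be the rows of $V_b$, and put $V_b'=V_b(I-\Pi)$. Split each row of $V_b'$ into its Euclidean projection on $(I-\Pi)W_b$ and a remainder. The nuclear norm of a matrix is at most the sum of the norms of its rows, so (9) gives
$$\|V_b'\|_*\le\sqrt{\dim W_b}\,\|V_b\|_F+C\sum_\nu\operatorname{dist}_X(v_{b,\nu},W_b).$$
Consequently,
$$\mathbb E_b\big[\mathbf 1_{b\notin\mathcal B}\|V_b'\|_*\big]\le\frac{Cd}{\sqrt{TJ}}+\frac{CKd}{\sqrt{\ell J}}\le\frac{Cd}{\sqrt{TJ}}.\tag{10}$$

**Step 5: conclusion.** Since $P_b$ is a contraction,
$$|\langle\kappa_b,P_bV_b\rangle|\le\big(\|\kappa_b\Pi\|_F+\|\kappa_b^{\rm mid}\|_F+\|\kappa_b^{\rm hi}\|_F\big)\|V_b\|_F+\|\kappa_b^{\rm lo}\|_{\rm op}\|V_b'\|_*.$$
We show that each of the four terms has mean at most $C\Theta$, where $\Theta=\sqrt{tmd/(TJ)}$.

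By (3), $\mathbb E_b\kappa_b^*\kappa_b$ is the block matrix $[G(a_i,a_j)]$. Separating its diagonal blocks and using (6), we get
$$\mathbb E_b\|\kappa_b\Pi\|_F^2\le3t\tau+10t\sqrt{3tm}\le Ctm/T.$$
The first two terms are now bounded by the Cauchy–Schwarz inequality, (5) and (8). The third has mean at most $C\sqrt{tm}/\omega^2\le C\Theta$.

By (4) and $\|V_b'\|_*\le\sqrt d\,\|V_b\|_F$, the fourth term is at most
$$\sqrt{t\tau}\,\Big(\mathbf 1_{b\notin\mathcal B}\|V_b'\|_*+(\beta_b+\mathbf 1_{b\in\mathcal B})\sqrt d\,\|V_b\|_F\Big).$$
By (5), (8), (10) and $\mathbb P(\mathcal B)\le1/T$, its mean is at most $C\sqrt{t\tau}\,d/\sqrt{TJ}\le C\Theta$.

Thus (7) becomes $td\le Cr\sqrt{td}\,\Theta$, which is $r^2\ge cTJ/m$. ∎

### 3.2 Consequences for decoders

**Corollary 8.** *Assume $\mu\ge C_0\ln\omega$ and let $A\in\mathbb R^{m\times n}$.*

*(a) If (1) holds for some map $\Delta$, then $m\Lambda^2\ge c\,sL\mu/(\ln\omega)^2$.*

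*(b) If $m\le c\,sL\mu/(\ln\omega)^2$, then any decoder using only the bits $\operatorname{sgn}((Af)_i-\tau_i)$, with arbitrary thresholds $\tau_i$, has error at least $1$ on some effectively $s$-gradient-sparse unit vector $f$.*

*Proof.* (a) Taking $f=0$ in (1) gives $\Delta(0)=0$. Taking $f\in\ker A$ then gives $r(A)\le\Lambda/\sqrt s$, and Theorem 7 applies.

(b) By Theorem 7, $\ker A$ contains an effectively $s$-gradient-sparse unit vector $h$. The images $h$ and $-h$ produce the same bits. ∎

In the range of Theorem 1, we have $L\ge\delta\ln n$ and $\mu\ge(\delta\ln n)^{1/7}$ for large $n$. Theorem 1 therefore follows from (a).

## 4 Image recovery: designed measurements

We use three published results.

- **Lattice animals** [10, Section 2.4]. Let $\gamma$ be a standard Gaussian array on a square of side $2^k$, $k\ge1$. Then $\mathbb E\max_S|\sum_{x\in S}\gamma_x|/|\partial S|\le Ck^{3/4}$, where $\partial S$ is the edge boundary in $\mathbb Z^2$. The result is stated for connected sets, and it extends to all nonempty sets by splitting into components.
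- **Haar decay** [8], [18, Section 4]. The $j$th largest Haar coefficient of a mean-zero image $h$ has modulus at most $C\|\nabla h\|_1/j$.
- **Low $M^*$ estimate** [19]. A bounded symmetric convex set of Gaussian width $\mathsf w$ has a section of codimension at most $q$ and radius at most $C\mathsf w/\sqrt q$.

**Theorem 9.** *For every integer $s\ge1$, there is a matrix $A$ with at most $Cs^2\omega^{4/3}$ rows such that, for every $f$, each minimizer $\hat f$ of $\|\nabla z\|_1$ subject to $Az=Af$ satisfies*
$$\|f-\hat f\|_2\le\sigma_s(\nabla f)/\sqrt s.$$

*Proof.* Split the Haar levels into $O(\omega^{1/3})$ groups of at most $k=\lceil\omega^{2/3}\rceil$ consecutive levels. Let $H$ be the projection onto one group. We claim that $\{Hh:\|\nabla h\|_1\le1\}$ has Gaussian width at most $C\sqrt\omega$.

The operator $H$ is the difference between averaging over fine squares, of side $\alpha$ say, and averaging over coarse squares. For a coarse square $Q$, let $h_Q$ be the array of the fine averages of $h$ in $Q$, multiplied by $\alpha$. A horizontal or vertical difference at distance $\alpha$ is a sum over $\alpha$ edges, and each edge occurs in at most $\alpha$ such sums. Hence $\sum_Q\|\nabla h_Q\|_1\le\|\nabla h\|_1$.

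For a standard Gaussian image $\gamma$, the arrays $\gamma_Q$ are standard Gaussian. Writing $\bar\gamma_Q$ for the mean entry, we have
$$\langle\gamma,Hh\rangle=\sum_Q\langle\gamma_Q-\bar\gamma_Q,h_Q\rangle.$$

Suppose $S$ fills at most half of a square, and let $\partial'S$ be its boundary inside the square. If $S$ contains a full row or column, then $|\partial'S|$ is at least half the side. Otherwise, each row and column meeting $S$ contributes an edge to $\partial'S$. In both cases $|\partial S|\le9|\partial'S|$. Integrating over the level sets of $h_Q$, and passing to complements when needed, gives
$$\langle\gamma_Q-\bar\gamma_Q,h_Q\rangle\le9Y_Q\|\nabla h_Q\|_1,\qquad Y_Q=\max_S\frac{|\sum_S(\gamma_Q-\bar\gamma_Q)|}{|\partial S|}.$$
Since $|\partial S|\ge4\sqrt{|S|}$, the variable $Y_Q$ is $\frac14$-Lipschitz in $\gamma_Q$, and subtracting $\bar\gamma_Q$ changes its mean by at most $\frac14$. Gaussian concentration gives
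$$\mathbb E\max_QY_Q\le C(k^{3/4}+\sqrt\omega)\le C\sqrt\omega,$$
which proves the claim.

Let $0<\varepsilon<1$. By the low $M^*$ estimate, $C\varepsilon^{-2}\omega$ linear conditions on $Hh$ force $\|Hh\|_2\le\varepsilon\|\nabla h\|_1$. Let $A$ collect these conditions for all groups, together with the mean of $h$. On $\ker A$, Haar decay gives
$$\|h\|_2^2\le\sum_{j\ge1}\min\{\varepsilon,C/j\}^2\,\|\nabla h\|_1^2\le C\varepsilon\|\nabla h\|_1^2.$$
With $\varepsilon=c/s$, we obtain $r(A)\le1/(8\sqrt s)$ from $Cs^2\omega^{4/3}$ rows.

Finally, let $h=\hat f-f\in\ker A$, and let $S$ index the $s$ largest entries of $\nabla f$. Minimality and $\|\nabla\|_{\rm op}\le3$ give
$$8\sqrt s\,\|h\|_2\le\|\nabla h\|_1\le2\|(\nabla h)_S\|_1+2\sigma_s(\nabla f)\le6\sqrt s\,\|h\|_2+2\sigma_s(\nabla f).$$
Rearranging completes the proof. ∎

## 5 Postponed proofs and further remarks

### 5.1 Proof of the conditioning lemma

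We use the slicing theorem of Klartag and Lehec [14] in its functional form [3]: an even log-concave density on $\mathbb R^j$ with covariance $\Sigma$ is bounded by $C_1^j/\sqrt{\det\Sigma}$, where $C_1$ is absolute.

Let $\varepsilon=1/(4e^2C_1)$. For as long as possible, choose vectors $v_i$ and numbers $a_i$ with
$$\operatorname{dist}_X\big(v_i,\operatorname{span}(v_1,\dots,v_{i-1})\big)=1,\qquad \mathbb E_{\mathsf Q}|\langle v_i,X\rangle-a_i|<\varepsilon.$$
Suppose the process stops after $j$ steps. By homogeneity, $W=\operatorname{span}(v_1,\dots,v_j)$ satisfies the required inequality with $C=1/\varepsilon$.

It remains to bound $j$. Under $\mathsf P$, the vector $(\langle v_i,X\rangle)_{i\le j}$ has an even log-concave density whose covariance has determinant $1$. Under $\mathsf Q$, with probability at least $1/2$, it lies in a fixed $\ell_1$-ball of radius $2\varepsilon j$. This ball has volume at most $(4e\varepsilon)^j$. Hence
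$$1/2\le\theta(4e\varepsilon C_1)^j=\theta e^{-j},$$
so $j\le\ln(2\theta)$. ∎

### 5.2 Proof of the test block theorem

**Construction.** Identify the pixels with the unit squares of $[0,N]^2$. Divide this domain into $\lceil\sqrt m\rceil^2$ equal squares of level $0$. With $R=\omega^4$, divide each square of level $j$ into $R^2$ equal children of level $j+1$.

Fix $\psi=\partial_1\chi$, where $\chi\in C_c^\infty((0,1)^2)$ and $\|\psi\|_{L_2}=1$. Put $\varrho=1/(8p^2)$. For $0\le i<p$, consider the $d=p^3$ thin bumps
$$\frac1{\varrho\sqrt p}\,\psi\Big(\frac{x_1+ix_2/p}{\varrho}-\nu_1,\ \frac{x_2}{p\varrho}-\nu_2\Big),\qquad 0\le\nu_1<p^2,\quad0\le\nu_2<p.$$
They have disjoint supports inside $[-\frac18,\frac18]\times[0,\frac18]$. Each such bump $\varphi$ satisfies
$$\|\varphi\|_{L_2}=1,\quad\|\nabla\varphi\|_{L_1}\le C\sqrt p,\quad\|\nabla\varphi\|_{L_2}\le C/\varrho,\quad\|\nabla^2\varphi\|_{L_1}\le Cp^{5/2}.\tag{11}$$

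The index is $b=(B,i,y)$, with independent components:

- $B$ is a uniform square at a uniform level in $\{0,\dots,J-1\}$;
- $i$ is uniform in $\{0,\dots,p-1\}$;
- $y$ is uniform in $[\frac14,\frac12]^2$.

Translate the bumps of direction $i$ by $y$. Transfer them from the unit square to $B$, preserving $L_2$-norms, and average them over pixels. The resulting images $\bar\varphi$ are the columns of $\Psi_b$.

**Vector fields.** Let $w=\nabla^*u$ with $\|u\|_\infty\le1$, and put $u=0$ on edges leaving the grid. Extend $u$ to a vector field on $[0,N]^2$ as follows. On each pixel, the first component interpolates linearly in $x_1$ between the values on the left and right sides. The second component does the same in $x_2$. Both components are bounded by $1$, and integration by parts gives
$$\langle w,\bar\varphi\rangle=\int u\cdot\nabla\varphi.\tag{12}$$

Let $U_B$ be the average of $u$ over $B$. Define $D_B=U_{B'}-U_B$ on each child $B'$ of $B$, and $D_B=0$ outside $B$. The integral in (12) is unchanged when $B$ is rescaled to the unit square and $\varphi$ stays normalized in $L_2$. We use these coordinates for integrals involving $D_B$.

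Since $\int\nabla\varphi=0$, the $L_1$ Poincaré inequality on the children and (11) give
$$\Big|\langle w,\bar\varphi\rangle-\int D_B\cdot\nabla\varphi\Big|\le Cp^{5/2}/R\le C/J.\tag{13}$$

**Proof of (i).** The bumps are orthonormal and pixel averaging is a contraction, so $\|\Psi_b\|_{\rm op}\le1$.

The side of $B$ multiplied by $\varrho$ is at least $e^{L/10}/2$. By (11) and the Poincaré inequality on pixels, averaging changes any combination of the bumps by at most half its norm. This gives the lower bound on $\|\Psi_bx\|_2$.

By (11) and (12), each column has total variation at most $C\sqrt p$. Hence
$$\|\nabla\Psi_bx\|_1\le C\sqrt{pd}\,\|x\|_2\le C\omega^2\|x\|_2.$$
Finally, $\|\Psi_b^*f\|_2^2\le\int_Bf^2$ in pixel coordinates, and every level has at least $m$ squares. Thus $\mathbb E_b\Psi_b\Psi_b^*\preceq I/m$.

**Proof of (ii).** For a bump of direction $i$, the Fourier transform of $\nabla\varphi$ at $\xi$ has modulus at most $C\sqrt p\,|\eta||\hat\psi(\eta)|$, where
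$$\eta_1=\varrho\xi_1,\qquad\eta_2=p\varrho\xi_2-i\eta_1.$$
Because $\psi=\partial_1\chi$, we have $|\eta|^2|\hat\psi(\eta)|^2\le C\min\{\eta_1^2,1\}/(1+\eta_2^2)$. Averaging over the $p$ directions gives
$$\mathbb E_i|\widehat{\nabla\varphi}(\xi)|^2\le C\min\{\eta_1^2,1\}\,(1+1/|\eta_1|)\le C.$$

The density of $y$ is at most $16$, so Plancherel's theorem yields
$$\mathbb E_{i,y}\Big|\int D_B\cdot\nabla\varphi\Big|^2\le C\int|D_B|^2.$$
The fields $D_B$ are the martingale differences of the bounded field $u$. By orthogonality, $\mathbb E_B\int|D_B|^2\le2/J$. Using (13) and summing over the $d$ bumps proves (ii).

**Proof of (iii).** Choose $u=u(X)$ measurably, with $\nabla^*u=VX$ and $\|u\|_\infty\le1$. Put $\lambda=p\ell=\ell^2T$, so that $J/4\le\lambda\le J$. For $0\le\zeta\le\lambda$, define
$$z_\zeta=(\lambda,\zeta),\qquad H_B(\zeta)=\ln\mathbb E\exp(z_\zeta\cdot U_B).$$
The function $H_B$ is convex, with $|H_B|\le2\lambda$ and $|H_B'|\le1$. Let $\mathsf P_\zeta$ have density
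$$\pi_\zeta=\exp\big(z_\zeta\cdot U_B-H_B(\zeta)\big)\le e^{4\lambda}$$
with respect to the law of $X$, and write $\mathbb E_\zeta$ for its expectation.

*Increments under a tilt.* Let $\Gamma_B(\zeta)$ be the average of $H_{B'}(\zeta)-H_B(\zeta)$ over the children $B'$ of $B$. Telescoping over the levels gives
$$\mathbb E_B\Gamma_B(\zeta)\le4\lambda/J\le4.\tag{14}$$
Put $Y_\zeta(x)=z_\zeta\cdot D_B(x)-\mathbb E_\zeta[z_\zeta\cdot D_B(x)]$. Since $\int D_B=0$,
$$\Gamma_B(\zeta)=\int\ln\mathbb E_\zeta e^{z_\zeta\cdot D_B(x)}\,dx=\int\ln\mathbb E_\zeta e^{Y_\zeta(x)}\,dx\ge0.$$
Any centered variable $Y$ satisfies
$$\mathbb E|Y|=2\,\mathbb EY_+\le2\ln(1+\mathbb Ee^Y)\le2+2\ln\mathbb Ee^Y.$$
Therefore
$$\int\mathbb E_\zeta|Y_\zeta|\le2+2\Gamma_B(\zeta).\tag{15}$$

*Neighboring tilts overlap.* Given $i$, set $\zeta=i\ell$ and $\zeta'=(i+1)\ell$. Put $b$ in $\mathcal B$ if $H_B'(\zeta')-H_B'(\zeta)>2/\ell$. The total increase of $H_B'$ is at most $2$, so this happens for at most $\ell$ of the $p$ directions. Thus $\mathbb P(\mathcal B)\le1/T$.

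For $b\notin\mathcal B$, the Cauchy–Schwarz inequality and convexity give
$$2\,\mathbb E\min\{\pi_\zeta,\pi_{\zeta'}\}\ge\big(\mathbb E\sqrt{\pi_\zeta\pi_{\zeta'}}\big)^2=\exp\Big(2H_B\big(\tfrac{\zeta+\zeta'}2\big)-H_B(\zeta)-H_B(\zeta')\Big)\ge e^{-1}.$$
Let $\mathsf Q$ have density proportional to $\min\{\pi_\zeta,\pi_{\zeta'}\}$. Then $\mathsf Q\le6\mathsf P_\zeta$ and $\mathsf Q\le6\mathsf P_{\zeta'}$. Lemma 4, with $\theta=6e^{4\lambda}$, provides a subspace $W_b$ of dimension at most $C\lambda\le Cd/T$. For $b\in\mathcal B$, put $W_b=\{0\}$.

*Thin bumps see only these two tilts.* For a bump of direction $i$, the chain rule gives
$$\nabla\varphi=\frac1{\lambda\varrho^2\sqrt p}\Big((\partial_1\psi-\partial_2\psi)\,z_\zeta+\partial_2\psi\,z_{\zeta'}\Big),$$
with the derivatives of $\psi$ evaluated in the coordinates of the bump. The prefactor equals $64d/\sqrt{\ell\lambda}$.

Recall that $\langle v_{b,\nu},X\rangle=\langle VX,\bar\varphi_\nu\rangle$. By (13), there is a number $c_\nu$, not depending on $X$, such that
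$$|\langle v_{b,\nu},X\rangle-c_\nu|\le\frac{Cd}{\sqrt{\ell\lambda}}\int_{\operatorname{supp}\varphi_\nu}\big(|Y_\zeta|+|Y_{\zeta'}|\big)+\frac CJ.$$
Take expectations under $\mathsf Q$ and sum over the disjoint supports. Lemma 4 and (15) yield
$$\sum_\nu\operatorname{dist}_X(v_{b,\nu},W_b)\le\frac{Cd}{\sqrt{\ell J}}\big(1+\Gamma_B(\zeta)+\Gamma_B(\zeta')\big).$$
Averaging over $b$ and using (14) proves (iii). ∎

### 5.3 Proof of the linearization lemma

We may assume that $F$ consists of mean-zero images. The gauge $\|\cdot\|_{\mathcal G}$ is then a norm on $F$.

**A Euclidean structure.** Each normalized Haar wavelet $h_j$ has total variation at most $8$. Taking partial sums along rows or columns writes it as $\nabla^*u$, with $\|u\|_\infty\le1$ and $u$ supported inside its square. Hence, on $F$,
$$\tfrac18\max_j|\langle f,h_j\rangle|\le\|f\|_{\mathcal G}\le C\omega\max_j|\langle f,h_j\rangle|.$$

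The Kiefer–Wolfowitz theorem [13] provides probability weights $\alpha_j$ such that the norm $|f|^2=\sum_j\alpha_j\langle f,h_j\rangle^2$ satisfies $|\langle f,h_j\rangle|\le\sqrt{\dim F}\,|f|$ for all $j$ and all $f\in F$. Thus $|w|\le8$. Moreover, a standard Gaussian vector $Z$ of $(F,|\cdot|)$ satisfies $\mathbb E\|Z\|_{\mathcal G}\le C\omega^{3/2}\sqrt m$.

By the dual Sudakov inequality [19], the ball $\{|f|\le\varepsilon\}$ is covered by at most
$$\exp\big(C\varepsilon^2(\mathbb E\|Z\|_{\mathcal G})^2\big)\le\exp(C\varepsilon^2\omega^3m)\tag{16}$$
translates of $\mathcal G$.

**Approximating the linear part.** This step follows Pisier's argument. By M. Riesz's interpolation formula, there are nodes $\theta_i$ and coefficients $c_i$ with $\sum|c_i|=k$ such that $f'(0)=\sum c_if(\theta_i)$ for all trigonometric polynomials $f$ of degree at most $k$.

For $|\rho|\le1$, let
$$\mathsf T_\rho w(\gamma)=\mathbb E_{\gamma'}w\big(\rho\gamma+\sqrt{1-\rho^2}\,\gamma'\big),$$
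where $\gamma'$ is an independent copy of $\gamma$. This operator multiplies the Hermite component of degree $j$ by $\rho^j$. Define
$$\tilde w=2\sum_ic_i\,\mathsf T_{(\sin\theta_i)/2}\,w\ \in\ 2k\,\mathcal G\cap F.$$
The resulting multiplier is $1$ in degree one and $0$ in the other degrees up to $k$. In higher degrees its modulus is at most $k2^{-k}$. The degree one component of $w$ is $V\gamma$, so
$$\mathbb E|\tilde w-V\gamma|^2\le(8k2^{-k})^2.$$
With probability at least $1/2$, therefore, $|\tilde w-V\gamma|\le\varepsilon:=16k2^{-k}$.

**Conclusion.** Choose $k=\lceil C\ln(m\omega/t)\rceil$ so that (16) is at most $e^t$. Then one translate of $\mathcal G$ contains $V\gamma-\tilde w$ with probability at least $e^{-t}/2$. On that event, $V\gamma$ lies in a fixed translate of $(2k+1)\mathcal G$.

By Anderson's inequality [2], a centered Gaussian measure gives a symmetric convex set at least as much mass as any of its translates. Hence $\mathbb P(V\gamma\in(2k+1)\mathcal G)\ge e^{-t}/2$. ∎

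### 5.4 Proof of the reweighting lemma

Define $\phi$ on $[0,\infty)$ by $\phi(0)=0$ and $\phi'(x)=\min\{1,\tau/x\}$. For $\eta>0$, the function
$$M\mapsto\ln\det M-\mathbb E_b\operatorname{tr}\phi(A_b^*MA_b)-\eta\operatorname{tr}M$$
attains its maximum over positive definite matrices. At a maximizer, put $Z_b=A_b^*MA_b$ and $Q_b=\phi'(Z_b)$, so that $0\preceq Q_b\preceq I$. Stationarity gives
$$M^{-1}=\mathbb E_b[A_bQ_bA_b^*]+\eta I.$$

Multiplying by $M$ and taking traces shows that $\mathbb E_b\operatorname{tr}\min\{Z_b,\tau\}\le m$. On average, $Z_b$ therefore has at most $m/\tau=d/2$ eigenvalues above $\tau$. It follows that $\mathbb E_b\operatorname{tr}Q_b\ge d/2$.

Also, $Q_b^{1/2}Z_bQ_b^{1/2}\preceq\tau I$, which is equivalent to
$$A_bQ_bA_b^*\preceq\tau M^{-1}=\tau\big(\mathbb E_a[A_aQ_aA_a^*]+\eta I\big).$$
All these constraints on $b\mapsto Q_b$ are closed and convex in $L_2$. Take a weak limit point as $\eta\to0$, and set $P_b=Q_b^{1/2}$. ∎

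### 5.5 Further remarks

**Remark 1.** Corollary 8(a) also covers deterministic adaptive linear measurements. Run the procedure on the zero image, and let $A$ collect the functionals it uses. Every image in $\ker A$ produces the same run.

**Remark 2.** The setting of [18] allows complex measurements. On real images, $m$ complex measurements are $2m$ real ones, so only the constants change in the lower bound. The same is true of isotropic total variation, which is within a factor $\sqrt2$ of $\|\nabla f\|_1$.
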